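\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\me}{M^2(\epsilon)\times\R}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Weingarten type spheres]{Weingarten type spheres in $\h^2\times\R$, $\s^2\times\R$ and $\E(\kappa,\tau)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

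\begin{document}

\begin{abstract}
We study surfaces in a homogeneous space $\E(\kappa,\tau)$ whose mean curvature $H$, extrinsic curvature $K_e$ and angle function $\nu$ satisfy an elliptic equation $H=\Phi_0(H^2-K_e,\nu^2)$. Our main theorem says that every immersed sphere satisfying such an equation is rotational, and is determined by the equation up to isometries. This removes the boundedness hypothesis from a theorem of G\'alvez and Mira and solves their Problem (P). We show by examples in $\s^2\times\R$ that $\nu^2$ cannot be replaced by $\nu$. We also classify the complete surfaces in $\h^2\times\R$ and $\s^2\times\R$ on which $K_e=\Psi(\nu^2)$, for any smooth positive function $\Psi$ on $[0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

Hopf \cite{Ho} proved that a sphere immersed in $\R^3$ with constant mean curvature is round. Abresch and Rosenberg \cite{AR1,AR2} carried this theorem to the simply connected homogeneous 3-manifolds with 4-dimensional isometry group, the spaces $\E(\kappa,\tau)$, where the conclusion is that the sphere is rotational. These spaces include $\h^2\times\R$, $\s^2\times\R$, the Heisenberg space and the Berger spheres.

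In the product spaces, Aledo, Espinar and G\'alvez \cite{AEG} treated constant intrinsic curvature $K_i$, and Espinar, G\'alvez and Rosenberg \cite{EGR} treated constant positive extrinsic curvature $K_e$. Folha and Pe\~nafiel \cite{FP} considered complete surfaces with $K_e>0$ and
\begin{equation}\label{linear}
aK_i+bK_e=c,
\end{equation}
and obtained rotational symmetry for $2a+b\neq0$, under sign conditions on the constants.

The most general result known to us is due to G\'alvez and Mira \cite{GM2}. It concerns the elliptic equations
\begin{equation}\label{general}
H=\Phi_0(H^2-K_e,\nu^2),\qquad \Phi_0=\Phi_0(t,v)\in C^\infty([0,\infty)\times[0,1]),\qquad 4t\,(\partial_t\Phi_0)^2<1,
\end{equation}
where $H$ is the mean curvature and $\nu$ is the angle function. Each of them has a \emph{canonical example}, the inextendible rotational solution which meets its axis orthogonally. They prove that every sphere satisfying \eqref{general} is rotational, provided that the canonical example has bounded second fundamental form. They verify this hypothesis in several cases, among them $K_e=\Psi(\nu^2)>0$, but they also show that it can fail in both product spaces. Their Problem (P) asks whether every sphere in $\E(\kappa,\tau)$ satisfying an elliptic equation $H=\phi(H^2-K_e)$ is rotational, and they solve it in $\h^2\times\R$.

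In this article we prove that \emph{in every space $\E(\kappa,\tau)$, and for every equation \eqref{general}, any immersed sphere is rotational and any two such spheres are congruent}. In particular, Problem (P) has an affirmative answer. Our main theorem, Theorem \ref{main}, also allows the equation to depend on the position of the principal directions relative to the vertical. The symmetry $\nu\mapsto-\nu$ of the equation cannot be dropped: we construct non-rotational spheres in $\s^2\times\R$ with $H=\cH(\nu)>0$ (Theorem \ref{counter}). For complete surfaces in the product spaces, we show that $\inf K_e>0$ forces compactness (Theorem \ref{bonnet}). This leads to the exact range of constants in \eqref{linear} for which the rotational sphere exists and is the only complete solution with $K_e>0$ (Corollary \ref{range}).

The comparison with a rotational example having monotone angle function is the strategy of \cite{GM2}, and the quadratic form that we use is that of \cite{GM1}. The new step is to change the equation before constructing the example. A given sphere has bounded curvature, so it also solves a bounded, uniformly elliptic equation, and we show that the rotational example of such an equation never becomes singular. Since our class of equations is larger than \eqref{general}, we include all the proofs.

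The paper is arranged as follows. Section \ref{prelim} defines the equations and their truncation. In Section \ref{rot} we construct the rotational examples. Section \ref{est} contains the index and area estimates, and Section \ref{non} the non-rotational spheres. The main theorem and its consequences are proved in Section \ref{smt}.

\section{Weingarten type surfaces and the truncated equation}\label{prelim}

Let $\E=\E(\kappa,\tau)$, where $\delta:=\kappa-4\tau^2\neq0$. Let $\pi:\E\to M^2(\kappa)$ be its fibration over the simply connected surface of curvature $\kappa$, and let $\xi$ be the unit vertical Killing field. For $\epsilon=\pm1$ we have $\E(\epsilon,0)=\me$. We denote by $G$ the group of isometries preserving the orientations of the base and of the fibers. It is transitive on the unit vectors which make a given angle with $\xi$, and the stabilizer of a point consists of the rotations about its fiber. The half-turn about a horizontal geodesic is an isometry which preserves the orientation of $\E$ and reverses $\xi$; see \cite[Section 2]{GM2}.

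All surfaces are smooth, connected, oriented, immersed and without boundary. A surface is \emph{rotational} if it is invariant under the rotations about some fiber. We write $N$ for the unit normal, $S$ for the shape operator, $II$ for the second fundamental form, $J$ for the rotation by $\pi/2$ in the tangent plane, and $\xi=T+\nu N$ with $T$ tangent. Then $|T|^2+\nu^2=1$ and
\begin{gather}
K_i=\det S+\tau^2+\delta\nu^2,\label{gauss}\\
(\nabla_XS)Y-(\nabla_YS)X=\delta\nu(\langle Y,T\rangle X-\langle X,T\rangle Y),\label{codazzi}\\
\nabla_XT=\nu(S-\tau J)X,\qquad d\nu(X)=-\langle(S-\tau J)X,T\rangle.\label{Tnu}
\end{gather}
Conversely, by Daniel's theorem \cite[Theorem 4.3]{Da}, data $(S,T,\nu)$ satisfying these equations on a simply connected oriented Riemannian surface are induced by an isometric immersion into $\E$, which is unique up to $G$.

In a positive orthonormal tangent frame, put
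\[
H=\tfrac12(S_{11}+S_{22}),\qquad q=\tfrac12(S_{11}-S_{22})+iS_{12},\qquad \zeta=T_1+iT_2 .
\]
Thus $|q|^2=H^2-K_e$ and $|\zeta|^2=1-\nu^2$.

\begin{definition}\label{def}
A \emph{Weingarten function} is a smooth real function $\Phi(q,\zeta)$, defined for $q,\zeta\in\mathbb C$ with $|\zeta|\le1$, such that
\[
\Phi(e^{2i\beta}q,e^{i\beta}\zeta)=\Phi(q,\zeta)\quad\text{for all }\beta\in\R,\qquad |\nabla_q\Phi|<1 .
\]
We call $\Phi$ \emph{tame} if it is bounded and $\sup|\nabla_q\Phi|<1$. A \emph{$\Phi$-surface} is a surface on which
\[
\cF(S,T):=H-\Phi(q,\zeta)=0 .
\]
\end{definition}

Equation \eqref{general} is the case $\Phi=\Phi_0(|q|^2,1-|\zeta|^2)$. The first condition says that $\cF$ does not depend on the frame. It implies $\Phi(q,-\zeta)=\Phi(q,\zeta)$, so half-turns, as well as the elements of $G$, take $\Phi$-surfaces to $\Phi$-surfaces. The second condition is ellipticity. Indeed, a symmetric matrix $A\ge0$ satisfies $|q(A)|\le H(A)$, so the derivative $\dot\cF$ of $\cF$ with respect to $S$ satisfies
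\begin{equation}\label{ell}
\dot\cF(A)>0\qquad\text{if }A\ge0,\ A\neq0 .
\end{equation}

\begin{lemma}[Truncation]\label{trunc}
Given finitely many compact $\Phi$-surfaces, there is a tame Weingarten function $\widetilde\Phi$ such that all of them are $\widetilde\Phi$-surfaces.
\end{lemma}

\begin{proof}
Choose $M>0$ with $|q|\le M$ on these surfaces. Let $\beta$ be a smooth function on $[0,\infty)$ such that $\beta(t)=t$ for $t\le M$, $0\le\beta'\le1$, and $\beta$ is eventually constant. The map $\chi(q)=\beta(|q|)q/|q|$ is smooth, bounded and 1-Lipschitz, and it commutes with rotations. Take $\widetilde\Phi(q,\zeta)=\Phi(\chi(q),\zeta)$.
\end{proof}

\begin{lemma}\label{local}
Suppose that two $\Phi$-surfaces are tangent at a point, with the same normal. Write them in local coordinates as graphs of functions $u$, $u_0$ near $z=0$ in $\R^2=\mathbb C$. Then either $u=u_0$ near $0$ or, after a real linear change of the variable $z$,
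\[
u-u_0=\operatorname{Re}z^n+O(|z|^{n+1})\qquad\text{for some }n\ge2 .
\]
\end{lemma}

\begin{proof}
Both functions solve the same smooth equation, which by \eqref{ell} is elliptic for all values of the second derivatives. So $u-u_0$ solves a linear homogeneous elliptic equation with smooth coefficients. By the classical local theory \cite{HW,Be}, either it vanishes near $0$, or its Taylor series starts with a nonzero homogeneous polynomial annihilated by the principal part of this equation at $0$.
\end{proof}

Since $u-u_0$ is smooth, this expansion may be differentiated.

\section{Rotational surfaces of Weingarten type in $\E(\kappa,\tau)$}\label{rot}

Throughout this section $\Phi$ is tame and $\alpha=\Phi(0,0)$.

\subsection{The ODE system}
For $x>0$, set
\[
D=1+\frac{\delta x^2}{4},\qquad C=\frac{2-D}{x}.
\]
These functions satisfy $xD_x=2(D-1)$, $C_x=-D/x^2$ and $C^2+\delta=D^2/x^2$. For $\tau^2x^2+y^2\le1$ consider, in a positive orthonormal frame $(u_1,u_2)$,
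\begin{equation}\label{data}
S=\begin{pmatrix}k&\tau(1-D)\\ \tau(1-D)&Cy\end{pmatrix},\qquad T=y\,u_1-\tau x\,u_2 .
\end{equation}
As $\Phi$ is tame, $\partial_k\cF(S,T)$ has a positive lower bound. Hence $\cF(S,T)=0$ defines a smooth function $k=k(x,y)$, and
\begin{equation}\label{bound}
|k+Cy|\le 2\sup|\Phi| .
\end{equation}
On the quadric $\tau^2x^2+y^2+\nu^2=1$ we consider the system
\begin{equation}\label{ode}
x'=\nu D,\qquad y'=\nu k,\qquad \nu'=-P,\qquad\text{where }P=ky+\tau^2xD .
\end{equation}
Here the prime is the derivative with respect to a variable $s$.

\begin{lemma}\label{compat}
Take a solution of \eqref{ode} with $x>0$ and $D>0$. Put $R=x/D$, $u_1=\partial_s$ and $u_2=R^{-1}\partial_\phi$. Then the metric $ds^2+R^2d\phi^2$, the function $\nu$ and the data \eqref{data} satisfy \eqref{gauss}--\eqref{Tnu}.
\end{lemma}

\begin{proof}
We have $R'/R=\nu C$, $C'=-\nu(C^2+\delta)$ and $D'=\delta\nu xD/2$. So $\nabla_{u_1}u_i=0$ and $\nabla_{u_2}u_i=\nu C\,Ju_i$. Moreover,
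\begin{equation}\label{B}
(S-\tau J)u_1=k\,u_1-\tau D\,u_2,\qquad (S-\tau J)u_2=C\,JT,
\end{equation}
which gives \eqref{Tnu}. Next,
\[
K_i=-(\nu C)'-\nu^2C^2=CP+\delta\nu^2=kCy+\tau^2D(2-D)+\delta\nu^2=\det S+\tau^2+\delta\nu^2 .
\]
Finally, the two components of \eqref{codazzi} are
\[
S_{12}'+2\nu C S_{12}=-\delta\nu\tau x,\qquad S_{22}'-\nu C(S_{11}-S_{22})=-\delta\nu y,
\]
and both follow from the formulas for $D'$, $C'$ and $y'$.
\end{proof}

\begin{lemma}\label{start}
There is a solution of \eqref{ode} for small $s>0$ which tends to $(0,0,1)$ as $s\to0$, and whose data extend smoothly to the center of the disk with polar coordinates $(s,\phi)$. At the center $S=\alpha\,\mathrm{Id}$, and $P=(\alpha^2+\tau^2)x+O(x^3)$.
\end{lemma}

\begin{proof}
Write $y=xw$, so that $Cy=(2-D)w$. Then $k$ is a smooth function of $(x,w)$ near $(0,\alpha)$. It is even in $x$, because $\Phi$ is even in $\zeta$. The function $\Phi(\cdot,0)$ is radial, so $\nabla_q\Phi(0,0)=0$. Hence $k=\alpha$ and $k_w=-1$ at $(0,\alpha)$.

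The equation $dy/dx=k/D$ becomes $x\,dw/dx=k/D-w$. The planar system $\dot x=x$, $\dot w=k/D-w$ has a saddle at $(0,\alpha)$, with eigenvalues $1$ and $-2$. Its unstable manifold is the graph of a smooth function $w(x)$, which is even by uniqueness. Put $\nu=(1-\tau^2x^2-y^2)^{1/2}$ and solve $x'=\nu D$ with $x(0)=0$. This gives a solution of \eqref{ode}, with the stated expansion of $P$.

The functions $x,y,R$ are odd in $s$, and $R'(0)=1$. The functions $\nu,k,Cy,D$ are even, and $k-Cy$ and $1-D$ vanish at $s=0$. So the metric, $\nu$, $T$ and $S$ are smooth on the disk.
\end{proof}

\subsection{Monotonicity of the angle function}
Let $V=D\,\partial_x+k\,\partial_y$. Along a solution of \eqref{ode} we have $P'=\nu\,VP$.

\begin{lemma}\label{mono}
At a point where $x>0$, $D>0$, $T\ne0$ and $P=0$, we have $VP>0$.
\end{lemma}

\begin{proof}
At such a point $y\neq0$, since otherwise $P=0$ would give $\tau=0$ and $T=0$. Near the point write $S=S_0+(P/y)\,u_1\otimes u_1$, so that $S_0$ is the matrix \eqref{data} with $k$ replaced by $-\tau^2xD/y$. By \eqref{B}, the image of $S_0-\tau J$ is orthogonal to $T$. Hence, in the frame $e_1=T/|T|$, $e_2=Je_1$,
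\[
S_0=\begin{pmatrix}0&-\tau\\-\tau&\eta\end{pmatrix},\qquad \eta=\operatorname{tr}S_0=Cy-\frac{\tau^2xD}{y},\qquad T=(|T|,0).
\]
Apply $V$ to the identity $\cF(S,T)=0$, written in this frame. At the given point $V|T|^2=2P=0$, so
\[
(V\eta)\,\dot\cF(e_2\otimes e_2)+\frac{VP}{y}\,\dot\cF(u_1\otimes u_1)=0 .
\]
There we also have $k=-\tau^2xD/y$, and therefore
\[
y\,V\eta=-\frac{y^2D^2}{x^2}-\tau^2D(3D-2)-\tau^2D(2-D)-\frac{\tau^4x^2D^2}{y^2}
=-D^2\Big(\frac yx+\frac{\tau^2x}{y}\Big)^2<0 .
\]
The lemma now follows from \eqref{ell}.
\end{proof}

\begin{proposition}\label{tri}
For a tame function $\Phi$, one of the following holds.
\begin{enumerate}
\item $\tau=\alpha=0$. Then the slices, with either normal, are $\Phi$-surfaces.
\item $\kappa\le0$, and there is a $\Phi$-surface with $\nu>0$ which is a graph over all of $M^2(\kappa)$.
\item There is a rotational $\Phi$-sphere $\cS$ on which $\nu$ decreases from $1$ to $-1$ along the meridians. Moreover, $d\nu\ne0$ away from the two poles, and $S-\tau J$ is invertible at the poles.
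\end{enumerate}
\end{proposition}

\begin{proof}
Assume $\alpha^2+\tau^2>0$. Let $(0,L)$ be the maximal interval on which the solution of Lemma \ref{start} exists and has $\nu>0$. Since $D'=\delta\nu xD/2$, we have $D>0$ on it, and $x$ increases. For small $s$ we have $P>0$. At a first zero of $P$ we would have $\nu<1$, and hence $P'>0$ by Lemma \ref{mono}, which is absurd. So $P>0$ and $\nu$ decreases on $(0,L)$.

We claim that $x$ is bounded. This is clear if $\tau\ne0$, and it follows from $D>0$ if $\delta<0$. In the remaining case $\tau=0$ and $\delta>0$, and $y^2=1-\nu^2$ is positive and increasing. If $x$ were unbounded, \eqref{bound} would give, for large $x$ and some $c_0>0$,
\[
\frac12\,\frac{d(y^2)}{dx}=\frac{ky}{D}\ge\frac{(\delta x/4-1/x)\,y^2-2\sup|\Phi|}{1+\delta x^2/4}\ge\frac{c_0}{x}.
\]
This contradicts $y^2\le1$, and the claim is proved. It follows that $x$, $\nu$ and $y^2$ converge as $s\to L$. So $(x,y,\nu)$ has a limit $(x_*,y_*,\nu_*)$, with $x_*>0$ and $\nu_*<1$.

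\emph{Case $D(x_*)=0$.} Then $\delta<0$ and $4\tau^2/|\delta|=\tau^2x_*^2\le1$, that is, $\kappa\le0$. Daniel's theorem gives a $\Phi$-immersion of the disk $\{s<L\}$ with $\nu>0$. The pull-back under $\pi$ of the metric of the base is at least $\nu^2$ times the induced metric. For this pull-back metric the function $\int_0^x dx/D$, whose differential is $\nu\,ds$, is 1-Lipschitz. It is also proper, because the integral diverges at $x_*$. Hence the metric is complete, and $\pi$ restricts to a covering of $M^2(\kappa)$ by the disk. This covering is a diffeomorphism, and (2) holds.

\emph{Case $D(x_*)>0$.} If $P(x_*,y_*)=0$, Lemma \ref{mono} would give $P'>0$ for $s$ close to $L$, and the positive function $P$ could not tend to $0$. So $P(x_*,y_*)>0$. Since $\nu'=-P$, we get $L<\infty$. The solution then extends beyond $L$, and $\nu(L)=0$ by maximality. By uniqueness for \eqref{ode}, it continues as
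\[
(x,y,\nu)(2L-s)=(x,y,-\nu)(s).
\]
The data are thus defined on a sphere, and they are smooth at $s=2L$ for the same reason as at $s=0$. Daniel's theorem gives a $\Phi$-sphere $\cS$. By its uniqueness part, each map $\phi\mapsto\phi+t$ is induced by an element of $G$ fixing the image of the pole $s=0$, that is, by a rotation. Finally, $\nu'<0$ on $(0,2L)$, and $\det(S-\tau J)=\alpha^2+\tau^2$ at the poles. So (3) holds.
\end{proof}

\section{Index and area estimates}\label{est}

\subsection{A quadratic form on $\Sigma$}
The next argument is that of G\'alvez and Mira \cite{GM1}, written for our setting.

\begin{proposition}\label{quad}
In case (3) of Proposition \ref{tri}, every $\Phi$-sphere $\Sigma$ is of the form $g\cS$ with $g\in G$.
\end{proposition}

\begin{proof}
Let $U$ be the unit tangent bundle of $\E$, and consider the map
\[
G\times\cS\to U,\qquad (g,p)\mapsto g_*N(p).
\]
It is onto, because $\nu$ takes all values in $[-1,1]$. It is a submersion away from the poles, because there the orbits of $G$ in $U$ have codimension one and $d\nu\neq0$. At a pole the orbit is the section $\pm\xi$, and the derivative of $N\mp\xi$ along $\cS$ is $-(S-\tau J)$, which is invertible. So the map is a submersion there too.

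Suppose that $(g,p)$ and $(g',p')$ have the same image. Then $\nu(p)=\nu(p')$, so $p'=\rho(p)$ for a rotation $\rho$ of $\cS$, and $g^{-1}g'\rho$ fixes $N(p)\in U$. This isometry is the identity if $p$ is not a pole, and a rotation of $\cS$ if $p$ is a pole. Therefore the lifts to $U$ of the spheres $g\cS$ are embedded, and exactly one of them passes through each $n\in U$. Its second fundamental form at that point is a quadratic form $\mathcal M(n)$ on $n^\perp$. It depends smoothly on $n$, since the map above is a surjective submersion.

On $\Sigma$ define $\sigma=II-\mathcal M(N)$. Fix $p\in\Sigma$, and apply Lemma \ref{local} to $\Sigma$ and to the sphere $g\cS$ which has the same normal at $p$. On any graph $u$, in the coordinates of the lemma, the form $II-\mathcal M(N)$ equals
\[
\lambda\,\big(\partial^2u-\Theta(z,u,\partial u)\big),
\]
where $\lambda$ does not vanish and $\Theta$ is a smooth function independent of the graph. This expression is zero for $u_0$. So either $\Sigma$ coincides with $g\cS$ near $p$, and $\sigma=0$ there, or
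\[
\sigma/\lambda=\partial^2\operatorname{Re}z^n+O(|z|^{n-1}),\qquad n\ge2 .
\]
In the second case $\sigma$ is nondegenerate and indefinite at $p$ if $n=2$. If $n\ge3$, it has these properties in a punctured neighborhood of $p$, and its null lines have index $1-n/2<0$ at $p$. The eigenline of its positive eigenvalue is transverse to the null lines, so it has the same index.

By connectedness, the same case occurs at all points of $\Sigma$. The second case would give a line field with finitely many singularities, all of negative index, contrary to the Poincar\'e--Hopf theorem. So the lift of $\Sigma$ is a local diffeomorphism into the lift of a single sphere $g\cS$, and hence a diffeomorphism onto it.
\end{proof}

\subsection{A vector field on $\Sigma$}

\begin{proposition}\label{graph}
In case (1) of Proposition \ref{tri}, every $\Phi$-sphere is a slice of $M^2(\kappa)\times\R$ with $\kappa>0$. In case (2) there are no $\Phi$-spheres.
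\end{proposition}

\begin{proof}
Let $\Sigma$ be a $\Phi$-sphere. In case (1), Lemma \ref{local} shows that the height is constant near any point where it attains its maximum. So $\Sigma$ lies in a slice, which it covers.

In case (2), a half-turn gives a second entire $\Phi$-graph, with $\nu<0$. By vertical translation we obtain functions $F_+$, $F_-$ on $\E$ with $\xi F_\pm=1$, whose level sets are $\Phi$-surfaces with $\pm\nu>0$. Let $X_\pm$ be the gradient of $F_\pm|_\Sigma$. Since
\[
\langle X_\pm,T\rangle=1-\nu\,dF_\pm(N),
\]
there is $\eta>0$ such that both products are positive where $|\nu|\le\eta$. Put $X=\chi(\nu)X_++(1-\chi(\nu))X_-$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[\eta,\infty)$ and $\chi=0$ on $(-\infty,-\eta]$.

At a zero of $X$ we have $\pm\nu>\eta$ for one choice of sign. Then $X=X_\pm$ nearby, and $\Sigma$ is tangent to a level set of $F_\pm$, with the same normal. By Lemma \ref{local}, either $X$ vanishes near this point, or the zero is isolated and has index $1-n<0$. The Poincar\'e--Hopf theorem and connectedness give $X\equiv0$. But then $\nu$ has no zeros, and $\pi$ is a local diffeomorphism from a sphere to a plane, which is impossible.
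\end{proof}

\subsection{An area estimate for convex surfaces}
The result of this subsection involves no equation. It takes the place of the height estimates of \cite{EGR,FP}.

\begin{theorem}\label{bonnet}
A complete surface $\Sigma$ in $\me$ with $K_e\ge K_0$, for a constant $K_0>0$, is a sphere.
\end{theorem}

\begin{proof}
For $\epsilon=1$ we have $K_i\ge K_0$, and the theorems of Bonnet--Myers and Gauss--Bonnet apply. Let $\epsilon=-1$. By \cite[Theorem 3.1]{EGR}, $\Sigma$ is properly embedded, is homeomorphic to a sphere or a plane, and bounds a convex open set $\Omega$. We let $N$ point into $\Omega$.

\emph{Step 1. For each $\eta>0$, the set $\{\nu^2>\eta\}$ has finite area.}
The lower endpoint $u(p)$ of the interval $\Omega\cap\pi^{-1}(p)$ is a convex function on the convex open set $\cD=\pi(\Omega)$. Either $u\equiv-\infty$ and $\{\nu>0\}$ is empty, or $u$ is smooth and $\{\nu>0\}$ is its graph. Assume the latter. Then $\det\nabla^2u=K_e/\nu^4\ge K_0$.

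We have $|\nabla u|\to\infty$ at each point of $\partial\cD\subset\h^2$. Otherwise $|\nabla u|$, and by convexity also $u$, would be bounded along a sequence tending to that point. We would then find a point of $\Sigma$ with $\nu>0$ over $\partial\cD$, which is impossible.

Let $d$ be the distance to a point $o\in\cD$, and put $v=u+d^2/j$ for $j\in\mathbb N$. Then $\nabla^2v>0$ and $\det\nabla^2v\ge K_0$. Since $\langle\nabla v,\nabla d\rangle\ge 2d/j-|\nabla u(o)|$, the function $|\nabla v|$ is proper on $\cD$. Its minimum is zero, as $\nabla^2v$ is invertible. So $v$ has exactly one critical point, a nondegenerate minimum, and every $t>0$ is a regular value of $|\nabla v|$. Let $m(t)$ be the area of the compact set $E_t=\{|\nabla v|\le t\}$.

Away from the critical point, put $e=\nabla v/|\nabla v|$ and $\omega=\langle\nabla e,Je\rangle$, where $J$ is now the rotation in $\h^2$. Then
\[
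d\omega=dA,\qquad \det\nabla^2v\;dA=|\nabla v|\,d|\nabla v|\wedge\omega .
\]
Stokes' theorem gives $\int_{\partial E_t}\omega=2\pi+m(t)$, and therefore
\[
K_0\,m(t)\le\int_{E_t}\det\nabla^2v\;dA=\int_0^t s\,(2\pi+m(s))\,ds .
\]
By Gronwall's inequality, $2\pi+m(t)\le2\pi e^{t^2/(2K_0)}$. Letting $j\to\infty$, we see that $\{|\nabla u|<t\}$ has finite area for every $t$, and hence so has the graph over it. The set $\{\nu<0\}$ is treated in the same way.

\emph{Step 2. $\Sigma$ has finite area.}
By Step 1, $K_i=K_e-\nu^2\ge K_0/2$ outside a set of finite area, and $K_i\ge-1$ everywhere. So the negative part of $K_i$ is integrable, and the Cohn-Vossen inequality \cite{CV} gives $\int K_i\le2\pi\chi(\Sigma)$. Thus the area is finite.

\emph{Step 3. $\Sigma$ is compact.}
Every geodesic lies in a vertical plane, which is flat and totally geodesic, and $\Sigma$ contains no geodesic of $\h^2\times\R$ because $II$ is definite. Suppose that $\Omega$ contained a complete geodesic. Its intersection with a vertical plane through that geodesic could not be a strip or a half-plane, so it would be the whole plane. Then $\Omega$ would contain a vertical line. By convexity $\Omega=\cD\times\R$, and $\Sigma$ would contain a vertical line too. So $\Omega$ contains no complete geodesic.

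If $\Sigma$ is not compact, then $\overline\Omega$ contains a geodesic ray starting in $\Omega$. Let $\Pi$ be a vertical plane containing this ray. The convex set $\Omega\cap\Pi$ contains a half-strip, so it has infinite area. The geodesic orthogonal to $\Pi$ at any point of $\Omega\cap\Pi$ meets $\Sigma$. Hence the orthogonal projection $\Sigma\to\Pi$, which is 1-Lipschitz, has an image of infinite area. This contradicts Step 2.
\end{proof}

\section{Non-rotational spheres in $\s^2\times\R$}\label{non}

The equation $H=\cH(\nu)$ is elliptic and invariant under $G$. It falls under Definition \ref{def} exactly when $\cH$ is even. Bueno \cite{Bu} studied this equation and showed, for arbitrary $\cH$, that its closed embedded solutions in $\h^2\times\R$ or over an open hemisphere of $\s^2$ are rotational. For immersed spheres the conclusion fails.

\begin{theorem}\label{counter}
For each integer $m\ge4$ there are a smooth positive function $\cH$ on $[-1,1]$ and a sphere immersed in $\s^2\times\R$ with $H=\cH(\nu)$, which is invariant under a rotation of order $m$ but is not rotational.
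\end{theorem}

\begin{proof}
We construct a family of rotational spheres, and show that it bifurcates by a Lyapunov--Schmidt argument of the usual kind; compare \cite{CR}.

\emph{Step 1. The rotational spheres.} For $t\in[1/2,1)$ define
\[
\varrho(\theta)=\frac{1-t^2}{2t\,(1-2t\cos\theta+t^2)},\qquad r(\theta)=\int_0^\theta\varrho(\beta)\cos\beta\,d\beta,\qquad h(\theta)=\int_0^\theta\varrho(\beta)\sin\beta\,d\beta .
\]
Since $2t\varrho=1+2\sum_{n\ge1}t^n\cos n\theta$, we have $r(\pi)=\pi/2$. Hence $r-\theta/2$ is odd and $2\pi$-periodic, while $h$ is even and $2\pi$-periodic. On $(0,\pi]$,
\begin{equation}\label{rb}
0<r\le r(\pi/2)\le\frac\pi2+\varrho(\pi/2)\le\frac\pi2+\frac35,\qquad \varrho\sin\theta\le\frac1{2t}\le1 .
\end{equation}
The last bound follows from $(1-t^2)\sin\theta+2t\cos\theta\le1+t^2$. As $r(2\pi-\theta)=\pi-r(\theta)$, the formula
\[
(\theta,\phi)\mapsto(\cos r,\ \sin r\cos\phi,\ \sin r\sin\phi,\ h),\qquad 0\le\theta\le2\pi,
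\]
defines a smooth immersion $\cS_t$ of the sphere with polar angle $\theta/2$. We orient it so that $\nu=\cos\theta$. Its principal curvatures are then $1/\varrho$ and $\sin\theta\cot r$. They are real analytic in $(t,\theta)$, and even and $2\pi$-periodic in $\theta$. Hence $H=\cH_t(\nu)$, where $\cH_t(\nu)$ is real analytic in $(t,\nu)$. By \eqref{rb}, $\cot r>-1$ on $(0,\pi]$, so $2\varrho H=1+\varrho\sin\theta\cot r>0$. Thus $\cH_t>0$ on $[-1,1]$.

\emph{Step 2. The linearized operator.} For a small function $v$, let $H[v]$ and $\nu[v]$ be the mean curvature and the angle function of the normal graph of $v$ over $\cS_t$. The linearization of $2H[v]-2\cH_t(\nu[v])$ at $v=0$ is
\[
L_tv=\Delta v+2\cH_t'(\nu)\langle T,\nabla v\rangle+(|S|^2+1-\nu^2)v .
\]
We have $T=-\varrho\nabla\nu$, and $\varrho$ is a smooth function of $\nu$. So $2\cH_t'(\nu)T=\nabla g$ for a smooth function $g$ with $g_\theta=-2\varrho H_\theta$, and $L_t$ is self-adjoint for the product $(\cdot,\cdot)_t$ of $L^2(e^gdA)$. Put
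\[
\Lambda=\frac{\varrho^2}{\sin^2r},\qquad W=\frac{e^g\sin r}{\varrho}.
\]
Differentiating $2H=1/\varrho+\sin\theta\cot r$, we find $W_\theta/W=\Lambda\sin\theta\cos\theta$ and
\[
\varrho^2L_tv=\frac1W(Wv_\theta)_\theta+\Lambda v_{\phi\phi}+(1+\Lambda\sin^2\theta)\,v .
\]
In particular $L_t\nu=0$. Any smooth solution $v(\theta)$ of $L_tv=0$ is a multiple of $\nu$, because $W(v_\theta\nu-v\nu_\theta)$ is constant and vanishes at $\theta=0$.

Let $\lambda(t)$ be the largest eigenvalue of $L_t$ on the functions $f(\theta)\cos m\phi$, and let $\psi_t$ be its unit eigenfunction with $f>0$ on $(0,2\pi)$. This eigenvalue is simple, so $\lambda(t)$ and $\psi_t$ depend smoothly on $t$. For $v=f\cos m\phi$,
\begin{equation}\label{form}
(L_tv,v)_t=\pi\int_0^{2\pi}\Big(-f_\theta^2+\big(1-\Lambda(m^2-\sin^2\theta)\big)f^2\Big)W\,d\theta .
\end{equation}
For $t=1/2$ we have $\varrho\ge1/3$, so $\Lambda(m^2-\sin^2\theta)\ge15/9$ and $\lambda(1/2)<0$. As $t\to1$ we have $\varrho\to0$ uniformly on $I=[\pi/4,7\pi/4]$. Hence $r\to\pi/2$, $\Lambda\to0$ and $W/W(\pi)\to1$ uniformly on $I$. Take $f=\cos\frac23(\theta-\pi)$ on $I$ and $f=0$ elsewhere. Then \eqref{form}, divided by $W(\pi)$, tends to $\frac{5\pi}9\int_If^2>0$. So $\lambda(t_1)>0$ for some $t_1<1$.

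Let $\Gamma$ be the dihedral group generated by $\phi\mapsto\phi+2\pi/m$ and $\phi\mapsto-\phi$. The $\Gamma$-invariant functions decompose into the modes $f(\theta)\cos jm\phi$, $j\ge0$. For $j\ge2$ the eigenvalues are at most $\lambda(t)-3m^2$. By simplicity and compactness, there is $\gamma>0$ such that, for $t\in[1/2,t_1]$, all eigenvalues with $j\ge1$ other than $\lambda(t)$ are at most $\lambda(t)-\gamma$. Choose $t_2\le t_1$ with $\lambda(t_2)>0$ and $\lambda<\gamma$ on $[1/2,t_2]$. For $t$ in this interval, $L_t$ is injective on the $\Gamma$-invariant functions orthogonal to $\nu$ and $\psi_t$.

\emph{Step 3. Bifurcation.} For $t\in[1/2,t_2]$ and small $s\in\R$, consider the equations
\begin{equation}\label{LS}
2H[v]-2\cH_t(\nu[v])-\mu\,\nu[v]=\eta\,\psi_t,\qquad (v,\nu)_t=0,\qquad (v,\psi_t)_t=s .
\end{equation}
The unknowns are $\mu,\eta\in\R$ and a $\Gamma$-invariant function $v\in C^{2,1/2}$. For $s=0$, zero is a solution. The linearization there,
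\[
(\mu,\eta,v)\mapsto\big(L_tv-\mu\nu-\eta\psi_t,\ (v,\nu)_t,\ (v,\psi_t)_t\big),
\]
is injective by Step 2. It is Fredholm of index zero between the $\Gamma$-invariant H\"older spaces, and hence invertible. By the implicit function theorem, for $|s|$ small, uniformly in $t$, there is a solution depending smoothly on $(t,s)$ and vanishing at $s=0$.

Differentiate \eqref{LS} with respect to $s$ at $s=0$, and take the product with $\psi_t$. This gives $\eta_s(t,0)=\lambda(t)$. So $\eta(1/2,s)<0<\eta(t_2,s)$ for small $s>0$, and $\eta(t,s)=0$ for some $t$. The corresponding normal graph $\Sigma$ is a sphere satisfying
\[
H=\cH(\nu):=\cH_t(\nu)+\tfrac12\mu\nu .
\]
It is smooth by elliptic regularity, and $\cH>0$ if $s$ is small.

\emph{Step 4. $\Sigma$ is not rotational.} The Killing fields of $\s^2$ which are everywhere tangent to $\Sigma$ form a $\Gamma$-invariant subalgebra of $\mathfrak{so}(3)$. Suppose that it contains a field which is not a multiple of $\partial_\phi$. Subtracting the image of this field under the rotation of order $m$, we get a nonzero element orthogonal to $\partial_\phi$. Its bracket with its own rotated image is a nonzero multiple of $\partial_\phi$. So if $\Sigma$ were rotational, $\partial_\phi$ would be tangent to it, which means $v_\phi=0$. This contradicts $(v,\psi_t)_t=s\ne0$.
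\end{proof}

\begin{remark}
The spheres $\cS_t$ cross themselves, and their angle function is not monotone. Uniqueness arguments based on monotonicity, as in \cite{Bu,GM2}, do not apply to them. We do not know whether Theorem \ref{counter} has an analogue in the other spaces $\E(\kappa,\tau)$.
\end{remark}

\section{The Main Theorem}\label{smt}

\begin{theorem}\label{main}
Let $\Phi$ be any Weingarten function, and let $\Sigma$ be a $\Phi$-sphere immersed in $\E(\kappa,\tau)$. Then $\Sigma$ is rotational, and every other $\Phi$-sphere is the image of $\Sigma$ under an orientation preserving isometry. Unless $\Sigma$ is a slice of $M^2(\kappa)\times\R$, its angle function is strictly monotone along the meridians.
\end{theorem}

\begin{proof}
Let $\Sigma$ and $\Sigma'$ be $\Phi$-spheres, possibly equal. By Lemma \ref{trunc} we may assume that $\Phi$ is tame, so Proposition \ref{tri} applies. By Proposition \ref{graph}, case (2) does not occur, and in case (1) both spheres are slices. Two oriented slices differ by a vertical translation or a half-turn. In case (3), Proposition \ref{quad} shows that both spheres are images of $\cS$ under elements of $G$.
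\end{proof}

A rotational sphere meets its axis orthogonally. So we obtain the following statement, which contains the solution of Problem (P).

\begin{corollary}
Every sphere immersed in $\E(\kappa,\tau)$ which satisfies an equation \eqref{general} is rotational. Such a sphere exists if and only if the canonical example of the equation is a sphere, and it is then congruent to that example.
\end{corollary}

We now return to complete surfaces in the product spaces.

\begin{theorem}\label{complete}
Let $\Psi$ be a smooth positive function on $[0,1]$. Up to isometries, there is exactly one complete surface in $\me$ with $K_e=\Psi(\nu^2)$, and it is a rotational sphere.
\end{theorem}

\begin{proof}
Such a surface is a sphere by Theorem \ref{bonnet}. If we orient it so that $H>0$, it is a $\Phi$-surface for
\[
\Phi=\big(|q|^2+\Psi(1-|\zeta|^2)\big)^{1/2},
\]
which is a Weingarten function. So Theorem \ref{main} gives symmetry and uniqueness.

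For existence, take $\tau=0$ and $\delta=\epsilon$ in \eqref{data}, where the equation reads $kCy=\Psi(1-y^2)$. Then $dy/dx=k/D$ is solved by
\[
\int_0^y\frac{t\,dt}{\Psi(1-t^2)}=\int_0^x\frac{t\,dt}{1-t^4/16}.
\]
This defines a smooth odd increasing function $y(x)$. It reaches $1$ at some $x_*<2$, because the right-hand side diverges at $x=2$. At $x_*$ we have $D>0$ and $P=ky>0$. The data therefore close up to a sphere, as in the proof of Proposition \ref{tri}.
\end{proof}

If $a+b\ne0$, the Gauss equation turns \eqref{linear} into
\[
K_e=A_0(1-\nu^2)+A_1\nu^2,\qquad A_0=\frac{c}{a+b},\qquad A_1=\frac{c-\epsilon a}{a+b}.
\]

\begin{corollary}\label{range}
Let $a+b\neq0$, and consider the complete surfaces in $\me$ with $K_e>0$ and $aK_i+bK_e=c$.
\begin{enumerate}
\item If $A_0>0$ and $A_1>0$, there is exactly one up to isometries, and it is a rotational sphere.
\item For all other values of the constants, none of them is compact.
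\item If $A_0>0\ge A_1$, there are none in $\s^2\times\R$, and there is a non-compact one in $\h^2\times\R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is a case of Theorem \ref{complete}. On a compact surface with $II>0$, we have $\nu=1$ at a lowest point and $\nu=-1$ at a highest point. So $\nu^2$ takes the values $0$ and $1$, and $A_0,A_1>0$. This proves (2).

Let $A_0>0\ge A_1$. In $\s^2\times\R$, the curvature $K_i=K_e+\nu^2$ has a positive lower bound, because $K_e>0$ everywhere and $K_e$ is close to $A_0$ where $\nu$ is small. The surface would be compact, contrary to (2).

In $\h^2\times\R$ we use surfaces invariant under parabolic translations, as in \cite[Section 4]{EGR}. Write the metric of $\h^2$ as $dr^2+e^{2r}dy^2$, and consider the surface $(r(s),y,h(s))$ with $r'=\cos\theta$ and $h'=\sin\theta$. It has $\nu=\cos\theta$ and principal curvatures $\theta'$ and $\sin\theta$. So we must solve
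\[
\theta'=\frac{A_0\sin^2\theta+A_1\cos^2\theta}{\sin\theta},\qquad\theta(0)=\frac\pi2 .
\]
For some $\theta_0\in[0,\pi/2)$, the right-hand side is smooth on $[\theta_0,\pi-\theta_0]$, is positive in the interior and vanishes at the endpoints. Hence the solution exists for all $s\in\R$, and $K_e=\theta'\sin\theta>0$. The induced metric $ds^2+e^{2r(s)}dy^2$ is complete.
\end{proof}

\begin{remark}
Corollary \ref{range} needs no condition on $2a+b$. It also corrects the range in the main theorem of \cite{FP}, whose hypotheses imply $A_0>0$ but not $A_1>0$. For instance, $(a,b,c)=(-1,3,1)$ satisfies those hypotheses in $\h^2\times\R$, but $A_1=0$, and part (3) gives a complete non-compact solution with $K_e>0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR1} U. Abresch and H. Rosenberg, \emph{A Hopf differential for constant mean curvature surfaces in $\s^2\times\R$ and $\h^2\times\R$}, Acta Math. 193 (2004), 141--174.

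\bibitem{AR2} U. Abresch and H. Rosenberg, \emph{Generalized Hopf differentials}, Mat. Contemp. 28 (2005), 1--28.

\bibitem{AEG} J. A. Aledo, J. M. Espinar and J. A. G\'alvez, \emph{Complete surfaces of constant curvature in $\h^2\times\R$ and $\s^2\times\R$}, Calc. Var. Partial Differential Equations 29 (2007), 347--363.

\bibitem{Be} L. Bers, \emph{Local behavior of solutions of general linear elliptic equations}, Comm. Pure Appl. Math. 8 (1955), 473--496.

\bibitem{Bu} A. Bueno, \emph{A Delaunay-type classification result for prescribed mean curvature surfaces in $\mathbb M^2(\kappa)\times\R$}, arXiv:1807.10040.

\bibitem{CV} S. Cohn-Vossen, \emph{K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen}, Compositio Math. 2 (1935), 69--133.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{Da} B. Daniel, \emph{Isometric immersions into 3-dimensional homogeneous manifolds}, Comment. Math. Helv. 82 (2007), 87--131.

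\bibitem{EGR} J. M. Espinar, J. A. G\'alvez and H. Rosenberg, \emph{Complete surfaces with positive extrinsic curvature in product spaces}, Comment. Math. Helv. 84 (2009), 351--386.

\bibitem{FP} A. Folha and C. Pe\~nafiel, \emph{Weingarten type surfaces in $\h^2\times\R$ and $\s^2\times\R$}, arXiv:1511.08146.

\bibitem{GM1} J. A. G\'alvez and P. Mira, \emph{Uniqueness of immersed spheres in three-manifolds}, J. Differential Geom. 116 (2020), 459--480.

\bibitem{GM2} J. A. G\'alvez and P. Mira, \emph{Rotational symmetry of Weingarten spheres in homogeneous three-manifolds}, J. Reine Angew. Math. 773 (2021), 21--66.

\bibitem{HW} P. Hartman and A. Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. 75 (1953), 449--476.

\bibitem{Ho} H. Hopf, \emph{Differential geometry in the large}, Lecture Notes in Math. 1000, Springer, 1983.

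\end{thebibliography}

\end{document}
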